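\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CR}{cr}

\title{The exact range of Kainen's bound for complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kainen showed that a drawing of $K_{m,n}$ in a closed surface of Euler genus $\eps$ has at least $(m-2)(n-2)-2\eps$ crossings. Sun proved that, with three exceptions, this bound is attained in the surfaces just below the minimum genus, where it is at most $4$. For all but finitely many pairs $(m,n)$, we determine exactly which orientable and nonorientable surfaces attain the bound. When $m$ and $n$ are large, these surfaces fill about the top third of the range of genera, and the crossing number reaches about $mn/3$. The threshold is an explicit function of $m$ and $n$, with one infinite family of exceptions among the graphs $K_{6,n}$.
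\end{abstract}

\section{Introduction}

The \emph{surface crossing number} $\CR_\Sigma(G)$ is the least number of crossings in a drawing of the graph $G$ in the closed surface $\Sigma$. We write $\eps=2-\chi(\Sigma)$ for the Euler genus, so $\eps=2g$ for the orientable surface $S_g$ and $\eps=k$ for the nonorientable surface $N_k$. By Ringel's theorems \cite{Ringel}, $K_{m,n}$ embeds in $\Sigma$ exactly when $\eps\ge (m-2)(n-2)/2$. For smaller $\eps$, Kainen's bound \cite{Kainen} states that
\[
\CR_\Sigma(K_{m,n})\ge\delta:=(m-2)(n-2)-2\eps .
\]

Kainen conjectured equality in the orientable surface with $0\le\delta\le3$. Sun \cite{Sun} proved this except for $K_{3,5}$ and $K_{5,5}$. He also treated orientable surfaces with $\delta=4$, where $K_{3,6}$ is a third exception, and nonorientable surfaces with $\delta\le2$. He asked how much further such constructions can go.

We find the precise point where equality stops. Let $\pi=mn\bmod 2$, and let $\tau(m,n)$ be the largest of the following numbers that apply, with congruences modulo $3$:
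\[
\begin{array}{ll@{\qquad}ll}
2\pi&\text{always},&(2m+2n+6\pi)/5&\text{if } m\equiv n\equiv2,\\
m&\text{if } n\equiv1,&(m+3\pi)/2&\text{if } n\equiv2,\\
n&\text{if } m\equiv1,&(n+3\pi)/2&\text{if } m\equiv2.
\end{array}
\]

\begin{theorem}\label{thm-main}
Let $4\le m\le n$, and let $\Sigma$ be a closed surface of Euler genus $\eps\le(m-2)(n-2)/2$. If
\[
\CR_\Sigma(K_{m,n})=(m-2)(n-2)-2\eps,
\]
then
\begin{enumerate}
\item[(i)] $\displaystyle \eps\ge\frac{(m-3)(n-3)}{3}-1+\frac{\tau(m,n)}{6}$, or equivalently $3\delta\le mn-\tau(m,n)$; and
\item[(ii)] it is not the case that $m=6$, $n\equiv1,3\pmod 6$ and $\Sigma=S_{(n-3)/2}$.
\end{enumerate}
There is an absolute constant $n_0$ such that the converse holds whenever $n\ge n_0$. For $m=4$ and $m=6$, the converse holds for every $n$.
\end{theorem}

No relation between $m$ and $n$ is assumed beyond $m\le n$. The case $m=3$ is known \cite{RS}, so only finitely many graphs remain undecided. We have not computed $n_0$, and it cannot simply be dropped, since $K_{5,5}$ in $S_2$ satisfies (i) and (ii). The next result has no unspecified constant and comes within $O(m+n)$ of the threshold.

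\begin{theorem}\label{thm-explicit}
If $m,n\ge12$ and $0\le\delta\le12(\lfloor m/6\rfloor-1)(\lfloor n/6\rfloor-1)$, then $\CR_\Sigma(K_{m,n})=\delta$.
\end{theorem}

\section{Equality in Kainen's lower bound}

In our drawings, no three edges pass through a crossing. For a bipartite graph $G$, put $\delta_\Sigma(G)=|E(G)|-2(|V(G)|-\chi(\Sigma))$. Following Sun, a \emph{Kainen drawing} is one with exactly $\delta_\Sigma(G)$ crossings, and a \emph{slacker} is a vertex with no crossed edge. The surface of a Kainen drawing of $G$ is determined by its orientability and the number of crossings. For $K_{m,n}$, this number is congruent to $\pi$ modulo $2$.

We view $K_{m,n}$ as a board. Its vertices are the $m$ \emph{rows} and $n$ \emph{columns}, together called \emph{lines}, and its edges are the \emph{cells}. A \emph{tile} is a polygon whose corners are labeled by distinct lines, in one of three ways:
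\begin{itemize}
\item a \emph{square} has two rows followed by two columns;
\item a \emph{row triangle} has two rows and one column, its \emph{apex};
\item a \emph{column triangle} has two columns and one row, its apex.
\end{itemize}
A side joining two rows or two columns is a \emph{seam}. The other sides, and both diagonals of a square, represent cells.

A \emph{tiling} of a set of cells is a closed, possibly disconnected, surface obtained by gluing tiles along equally labeled sides, in which each cell of the set occurs exactly once as an edge or a diagonal. Several vertices may carry the same label. If this does not happen, the tiling is \emph{proper}.

Consider a tiling with $v$ vertices, $c$ squares, $\alpha$ row triangles and $\beta$ column triangles, and put $t=\alpha+\beta$. It has $(c+\alpha)/2$ row seams, $(c+\beta)/2$ column seams, and $c+t$ other edges. Therefore
\begin{equation}\label{eq-count}
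\#\text{cells}=3c+t,\qquad \chi=v-c-t/2,\qquad \alpha\equiv\beta\equiv c\pmod2 .
\end{equation}
In particular, erasing the seams of a proper tiling of a connected graph leaves a Kainen drawing with $c$ crossings.

Give the apex of each triangle \emph{weight} $2$ and its other corners weight $1$. The weight of a line is the total weight of the corners that it labels. If a line has $d$ cells in the tiling and labels $z$ corners of squares, then its weight is $2d-3z$. Thus
\begin{equation}\label{eq-weight}
\text{a line with $d$ cells has weight congruent to $2d$ modulo $3$.}
\end{equation}
This remains true when some seams are left unglued.

\begin{lemma}\label{lem-structure}
Every Kainen drawing of $K_{m,n}$, $m,n\ge3$, comes from a proper tiling in which each column seam borders a square.
\end{lemma}
\begin{proof}
Let there be $V$ vertices, $E$ edges and $c=\delta$ crossings. The drawing has the minimum number of crossings, so each crossing is transversal and involves four distinct vertices. At least $\delta$ edges must be deleted to obtain an embedding, so no edge is crossed twice.

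Make each crossing a vertex. The resulting graph is simple and has $F\ge\chi-V+E+c$ facial walks, with equality only if its embedding is cellular. Since $c=E-2(V-\chi)$, this says that $4F\ge2E+6c$.

A facial walk consists of uncrossed edges and \emph{bends}, which are paths of two edges through a crossing. Let an uncrossed edge cost $1$. Let a bend cost $3$ if it joins a row to a column, and $2$ otherwise. Every facial walk has even cost, and cost $2$ is impossible. The total cost is $2(E-2c)+10c=2E+6c$. Hence every face is a disk of cost $4$.

In each face of cost $1+1+2$ or $2+2$, join the ends of a bend by a seam. In each face of cost $1+1+1+1$, join the two rows. The remaining faces have cost $1+3$. Now every crossing is the center of a square, and the rest of the surface consists of triangles.
\end{proof}

\begin{proposition}\label{prop-necessary}
If $m,n\ge3$ and $K_{m,n}$ has a Kainen drawing with $c$ crossings, then $mn-3c\ge\tau(m,n)$.
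\end{proposition}
\begin{proof}
Take the tiling of Lemma~\ref{lem-structure}. By \eqref{eq-count}, $t=mn-3c$ and $\alpha\equiv\beta\equiv\pi\pmod2$, so $t\ge2\pi$.

Suppose a row labels $x$ corners of weight $1$ and $y$ of weight $2$. Over all rows, $x$ sums to $2\alpha$ and $y$ sums to $\beta$. If $n\equiv1\pmod3$, then \eqref{eq-weight} gives $x+2y\ge2$, so $t\ge m$. If $n\equiv2\pmod3$, it gives $2x+y\in\{2,5,8,\dots\}$. Then $4\alpha+\beta-2m$ is a nonnegative multiple of $3$ with the parity of $\pi$, so
\[
4\alpha+\beta\ge2m+3\pi .
\]
Adding $3\beta\ge3\pi$ gives $t\ge(m+3\pi)/2$. The bounds for columns are symmetric. If $m\equiv n\equiv2$, adding the displayed inequality to its counterpart gives $5t\ge2m+2n+6\pi$.
\end{proof}

\section{Related work}

The closest earlier results are those of Sun, which include Ringel's embeddings as the case $c=0$. We use them in the following form.

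\begin{theorem}[{Sun \cite[Theorem 1.2, Section 6.2, Appendix B]{Sun}}]\label{thm-sun}
Let $m,n\ge5$ and $(m,n)\ne(5,5)$. Then $K_{m,n}$ has an orientable Kainen drawing with $c$ crossings if $0\le c\le4$ and $c\equiv(m-2)(n-2)\pmod4$. It has a nonorientable one if $0\le c\le2$ and $c\equiv mn\pmod2$.
\end{theorem}

Kainen and White \cite{KW} studied crossing numbers near the minimum genus for other graphs. Richter and \v{S}ir\'a\v{n} \cite{RS} found $\CR_\Sigma(K_{3,n})$ for every $\Sigma$; their formula equals $\delta$ exactly when $0\le\delta\le n/2$. Guy and Jenkyns \cite{GJ} studied $K_{m,n}$ in the torus, where $K_{6,6}$ has crossing number $12$, and Ho \cite{Ho} treated $K_{4,n}$ in the projective plane and the torus. Far below the minimum genus, Hubard, de Mesmay and Parlier \cite{HMP} determined the order of magnitude of the crossing numbers of dense graphs. For the plane, a proof of Zarankiewicz's formula appears in the recent preprint \cite{OpenAI}; see also \cite{SS}.

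Several of our tools have antecedents. Auxiliary edges like our seams are used to bound the size of bipartite $1$-planar graphs \cite{CPS,Karpov}. Folding is a relative of the tube constructions of White \cite{White}. Section~\ref{sec-large} follows the general plan of absorption in graph decompositions \cite{BKLO}. Section~\ref{sec-fixed} solves a linear system over the integers and then adds a uniform solution, as Graver and Jurkat \cite{GrJ} and Wilson \cite{Wilson} did for designs.

\section{Operations on drawings}

\subsection{Diamond sums and slit sums}

The \emph{diamond sum} is due to Bouchet \cite{Bouchet} and was applied to drawings by Sun \cite{Sun}. Take Kainen drawings of $K_{m,n_1}$ and $K_{m,n_2}$, each with a slacker column. Remove a disk around the edges of each slacker and glue the two boundary circles, rows to rows. The result is a Kainen drawing of $K_{m,n_1+n_2-2}$ in the connected sum of the surfaces. The numbers of crossings add, and the other slacker columns remain slackers. Note that a drawing with $c$ crossings has at most $2c$ columns that are not slackers. The same statements hold for rows.

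A \emph{seam} of an arbitrary drawing is an arc that joins two rows or two columns and is otherwise disjoint from the drawing. Suppose two seams have four distinct ends and the same pair of labels. To \emph{fold} them, cut both open and glue the two holes together, respecting labels. This identifies two pairs of vertices and lowers $\chi$ by $2$. All seams survive, including the folded ones.

A fold can be made in two ways. On an oriented surface, one way preserves the orientation, and we use it unless stated otherwise. On a connected orientable surface, the other way, a \emph{twisted} fold, gives a nonorientable surface.

Now take Kainen drawings of two edge-disjoint graphs. Suppose their common vertices are partitioned into pairs, which are joined by disjoint seams in each drawing. Folding corresponding seams gives the \emph{slit sum}. Folds preserve $|V|-\chi$, so the slit sum is a Kainen drawing of the union. It is orientable if both summands are.

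\subsection{Small drawings and the explicit range}\label{sec-small}

Two distinct cells are the non-seam sides of a unique tile. A cyclic sequence of cells therefore determines an annulus of tiles, which we call a \emph{band}. Its boundary consists of a \emph{row walk} and a \emph{column walk}, both directed along the sequence. Suppose that some bands cover each cell of a set once, and that every arc occurs in their walks as often as its reverse. Then gluing opposite arcs gives an oriented tiling.

Label the rows and the columns of $K_{6,6}$ by $\Z_6$. The bands $(i,i)_{i\in\Z_6}$ and $(i+3,i)_{i\in\Z_6}$, in opposite directions, form a proper tiling $D_6$ of the torus. It has $12$ crossings, two for each pair of cyclically consecutive columns, and its seams form a hexagon on the rows and a hexagon on the columns.

Deleting columns $1$, $5$ and $3$ in turn gives Kainen drawings $D_5$, $D_4$ and $D_3$ with $8$, $4$ and $0$ crossings. In $D_4$, column $0$ is a slacker. Let $D_2$ be the planar embedding of $K_{6,2}$. Each $D_k$ has the row seams $01,23,45$. Disjoint from these, $D_2$ has a column seam, and $D_4$ has the column seams $02$ and $34$.

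\begin{lemma}\label{lem-block}
For each $c\in\{0,4,8,12\}$, there is an orientable Kainen drawing of $K_{6,6}$ with $c$ crossings and six disjoint seams that cover all vertices.
\end{lemma}
We call these drawings \emph{blocks}.
\begin{proof}
For $c=12$, take $D_6$. For $c=4$, take the slit sum of $D_4$ and $D_2$, and for $c=0$, that of three copies of $D_2$. For $c=8$, take the diamond sum of $D_4$ and its mirror image at column $0$. The gluing circle passes through the rows $5,0,1,4,3,2$ in order, and provides the seams $01,43,25$. Each half has the column seam $34$. In $D_4$, rows $1,4$ and columns $0,2$ bound a face, so the two copies of column $2$ can be joined across the arc $14$ of the circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
Write $m=m_1+6p$ and $n=n_1+6q$ with $6\le m_1,n_1\le11$. Theorem~\ref{thm-sun} gives Kainen drawings $E$ of $K_{6p+2,n_1}$ and $E'$ of $K_{m_1,n}$, of the same orientability as $\Sigma$, with $c_0\in\{0,2\}$ and $c_1\le3$ crossings, where $c_0+c_1\equiv\delta\pmod4$. If $\delta<c_0+c_1$, then $\delta\le1$ and Theorem~\ref{thm-sun} applies directly. So assume that $\delta\ge c_0+c_1$.

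The drawing $E$ has a slacker row $a$ and a slacker column. Arcs running beside the edges of this column give a perfect matching of the rows by disjoint seams. Let $a'$ be the partner of $a$. For each of $q$ sets of six new columns, embed $K_{2,6}$ in the sphere, with rows $a,a'$, and take its slit sum with $p$ blocks along three column seams. This draws $K_{6p+2,6}$, which we add to $E$ by a slit sum along the row seams.

We obtain a Kainen drawing of $K_{6p+2,n}$ in which $a$ is a slacker. The $pq$ blocks can be chosen to have $\delta-c_0-c_1$ crossings in total. The drawing $E'$ also has a slacker row, because $m_1\ge7$ or $c_1=0$. Take the diamond sum at these rows.
\end{proof}

\begin{lemma}\label{lem-few}
If $m\ge5$, $\delta\ge0$ and $n\ge4\delta+7$, then $\CR_\Sigma(K_{m,n})=\delta$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm-sun}, $K_{m,10}$ has an orientable Kainen drawing with four crossings and a nonorientable one with two. Each has two slacker columns. Put $j=\lfloor\delta/4\rfloor$ if $\Sigma$ is orientable and $j=\lfloor\delta/2\rfloor$ otherwise. Add $j$ copies of the appropriate drawing, by diamond sums, to a drawing of $K_{m,n-8j}$ from Theorem~\ref{thm-sun}. The latter has at most three crossings and at least seven columns, so it has a slacker column.
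\end{proof}

\subsection{Making a tiling proper}

In a tiling, choose one vertex with each label as its \emph{hub}, and call the other vertices \emph{spare}. A \emph{connector} for distinct rows $(x,y,z)$ is an oriented tiling of some cells not yet covered, together with a perfect matching of its row vertices by seams. We require that some vertex labeled $y$ be matched to a vertex labeled $x$ and joined by a seam to a vertex labeled $z$.

\begin{lemma}\label{lem-fold}
Consider an oriented tiling in which every row vertex meets a seam, and suppose that connectors can be added for all triples of rows.
\begin{enumerate}
\item[(a)] Two row vertices with different labels can be joined by a seam, using folds and at most three connectors. No old vertices are identified with each other, and the new row vertices are perfectly matched by seams.
\item[(b)] Using $O(1)$ connectors per spare row vertex, we can obtain a set $M$ of seams that covers each spare row vertex exactly once, such that at most one seam of $M$ meets a hub.
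\item[(c)] Suppose that, for each seam of such a set $M$, the hubs with the same labels are joined by a seam. Then the row seams can be reglued so that no spare row vertex remains. Orientability is preserved if the number of spare row vertices is even.
\end{enumerate}
The same holds for columns.
\end{lemma}
\begin{proof}
(a) Suppose a vertex labeled $y$ has a seam to a vertex labeled $x$. Folding this seam with the matched seam $xy$ of a connector for $(x,y,z)$ gives the vertex a neighbor labeled $z$. So a vertex can be given a neighbor with any label other than its own.

Let the two given vertices have labels $y$ and $z$. Take a connector for some $(x,y,z)$, and let its distinguished vertex labeled $z$ be matched to one labeled $z'$. Give the two vertices neighbors labeled $x$ and $z'$, respectively. Then fold the resulting seams with the matched seams $xy$ and $zz'$ of the connector.

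(b) Pair the spare vertices, and join a leftover vertex, if any, to a hub with a different label. Join each pair with different labels by (a). For a pair with equal labels, add a connector with a matched seam avoiding that label, and join the two ends of this seam to the two vertices. These joins and the remaining matched seams form $M$.

(c) Fold each seam of $M$ having two spare ends with the corresponding seam between hubs. There may remain a spare vertex $u$, joined to a hub $w$ that is also joined to the hub $u'$ with the label of $u$. Cut open $uw$ and $u'w$. This divides the neighborhood of $w$ into two sectors. Both ways of gluing the sides of $uw$ to those of $u'w$ identify $u$ with $u'$, and one of them rejoins the two sectors into a single disk.
\end{proof}

\section{Kainen drawings when both sides are large}\label{sec-large}

\begin{proposition}\label{prop-large}
There is a constant $m_0$ such that $\CR_\Sigma(K_{m,n})=\delta$ whenever $n\ge m\ge m_0$ and $0\le3\delta\le mn-\tau(m,n)$.
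\end{proposition}

In this section $m$ is large and all implied constants are absolute. A family of objects, each involving a bounded number of lines, is \emph{sparse} if each column is involved in $O(1)$ of them and each row in $O(n/m)$. We write $\tau=\tau(m,n)$ and note that $\tau\le n$.

\subsection{Placing the triangles}

\begin{lemma}\label{lem-place}
Let $t$ be even, with $t\equiv mn\pmod3$ and $\tau\le t<\tau+12$. There is a sparse family of $\alpha$ row triangles and $\beta$ column triangles, no two sharing a cell, such that $\alpha+\beta=t$ and $\alpha\equiv\beta\equiv\pi\pmod2$. Modulo $3$, every row has weight $2n$ and every column has weight $2m$.
\end{lemma}
\begin{proof}
Suppose first that $3$ divides $m$ and $n$. Writing the rows of a triangle before its columns, consider the families
\[
(r,s;1),\ (r,s;2),\ (r,p;3),\ (s,q;4),\ (p;1,4),\ (q;2,3)
\]
and
\[
(r,p_i;i),\ (p_i;i+1,\infty)\qquad(i\in\Z_3).
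\]
In both, every line used has weight $3$. If $\pi=0$, then $t\in\{0,6\}$, and we take nothing or the first family. If $\pi=1$, then $t\in\{6,12\}$, and we take the second family, adding a disjoint copy of the first if necessary.

In all other cases $t\ge m/2$. If $m\not\equiv2\pmod3$, put $\beta=\pi$. If $m\equiv2$, put $\alpha=\pi$, except that $\alpha=\pi+(2m-t)/3$ when $n\equiv2$ and $t<2m$. The inequality $t\ge\tau$ gives
\begin{equation}\label{eq-ab}
4\alpha+\beta\ge2m\ \text{ if } n\equiv2,\qquad \alpha+4\beta\ge2n\ \text{ if } m\equiv2 .
\end{equation}

Take $t$ unlabeled triangles of these kinds. We divide their row corners, and separately their column corners, into \emph{clusters}. Suppose the side in question has $k$ lines, each needing weight $\rho$ modulo $3$. If $\rho\ne0$, let there be $u$ corners of weight $\rho$ and $v$ of weight $-\rho$. Then $2u+v\ge2k$, by \eqref{eq-ab} or by $t\ge\tau$. So we can form $k$ clusters of weight $\rho$, using $\min(u,k)$ single corners and then pairs of corners of weight $-\rho$. The remaining corners, which are all of them if $\rho=0$, have total weight $0$ modulo $3$. Divide them into as many pairs of unequal weight as possible, and then into triples.

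Call a kind of triangle \emph{common} if it occurs at least $m/5$ times, and \emph{rare} otherwise. We claim that no cluster contains two row corners of rare triangles, or two column corners of one rare triangle. If $m\equiv2$, then column triangles are common by \eqref{eq-ab}. If also $n\equiv2$ and row triangles are rare, their $2\alpha\le m$ row corners are single clusters. In every other case there are only $\pi$ rare triangles, and we must separate the two corners of weight $1$ of one triangle. They are single clusters if $\rho=1$, and they lie in unequal pairs if $\rho=0$. If $\rho=2$, then $t-k$ is an odd positive multiple of $3$, so $u=t-1\ge k+2$ and they again lie in unequal pairs. This proves the claim.

Say that two column corners \emph{conflict} if they belong to the same triangle. Two conflicting corners in a cluster belong to a common triangle. Exchange one of them with a corner of the same weight in another cluster. All but $O(1)$ choices create no conflict inside either cluster, so we can remove all such conflicts. If $\rho\ne0$, give each column one cluster of weight $\rho$. Then give each cluster of weight $0$ to a least loaded column that holds no conflicting corner. Each column receives $O(1)$ corners.

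Now say that two row corners conflict if their triangles coincide or share a column. Each corner has $O(1)$ conflicts. By the claim, the same procedure labels the row corners, with $O(n/m)$ in each row. Triangles that share a column then share no row.
\end{proof}

\subsection{General approach}

A \emph{box} is the product of six consecutive rows and six consecutive columns. Cut the board into four quarters, the upper ones having $6\lfloor m/12\rfloor$ rows and the left ones $6\lfloor n/12\rfloor$ columns. Divide these upper rows and left columns into consecutive \emph{groups} of six.

In each quarter, draw the diagonal from the upper left corner to the lower right corner. Above it, take all complete boxes of the grid aligned with the upper right corner. Below it, take those of the grid aligned with the lower left corner. The cells outside these boxes form a sparse family. The row set of each box in the upper half is a group, as is the column set of each box in the left half. Initially all these boxes are \emph{unused}.

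To \emph{borrow} for a bounded set $Y$ of columns is to choose a row group $X$ such that every column of $Y$ meets an unused box with row set $X$, and to mark those boxes as used. They form a rectangle $X\times Y'$ of bounded size, with $Y\subseteq Y'$ and $6$ dividing $|Y'|$. We may require $X$ to avoid a bounded set of rows. Borrowing for rows is symmetric. Whenever we choose a group or an auxiliary line, we take an eligible one that has been chosen least often.

We explain once why the construction below never gets stuck. It makes $O(n)$ choices. While the used boxes and the cells covered so far are sparse, a choice excludes only $O(1)$ rows or row groups, or $O(n/m)$ columns or column groups. For large $m$, at least half of the candidates are therefore eligible. It follows that the chosen groups and lines form a sparse family, with constants depending only on the bound for the number of choices.

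In each step, the lines for which we borrow come from a sparse family present at the start of the step, or from earlier choices. Each such occurrence of a line causes $O(1)$ requests, so the requests are sparse. One side of a borrowed box is a chosen group, and the other lies within distance five of a requested line. Hence the used boxes stay sparse, with constants independent of $m$.

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{prop-large}]
Let $c$ be the largest integer with $c\equiv\delta\pmod4$ and $3c\le mn-\tau$. Apply Lemma~\ref{lem-place} with $t=mn-3c$.

\medskip\noindent\emph{Step 1: Bands through the triangles.}
Extend each row triangle $(a,a';b)$ to the band $(a,b),(a',b),(a_1,b_1),(a_2,b_2)$, which has three squares. Choose the auxiliary rows and then the auxiliary columns so that the eight new cells belong to no other triangle or band. Treat column triangles symmetrically.

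Mark as used the boxes that meet these bands, and borrow one further box for every line. Let $H$ be the sparse set of cells that lie in no band and no unused box. By \eqref{eq-weight}, the number of cells of $H$ in each line is a multiple of $3$.

\medskip\noindent\emph{Step 2: Covering $H$ by bands of squares.}
Divide the cells of $H$ in each line into triples. This makes $H$ the edge set of a simple cubic bipartite graph, each of whose vertices sits in a line. Any $3\times3$ subboard is covered by a band of three squares, and the directions of its two walks can be prescribed independently. We use three operations on $H$.

First, we can \emph{add} components $K_{3,3}$ by borrowing a box for an auxiliary line.

Second, we can \emph{move} a vertex. Suppose it sits in row $a$, with its edges in the three columns $Y$. Borrow $X\times Y'$ for $Y$, with $a\notin X$. Divide this rectangle into $3\times3$ subboards, one of which is $\{p,q,r\}\times Y$. Cover the others, and $\{p,q,a\}\times Y$, by bands. The graph of uncovered cells is unchanged, except that the vertex now sits in row $r$. Two row vertices whose edges lie in six distinct columns can be moved together to the same row in this way. Column vertices are moved symmetrically.

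Third, we can \emph{switch} edges $uw,u'w'$ to $uw',u'w$, provided that the latter are not already edges. Here $u,u'$ are row vertices. If they have no common neighbor, move their neighbors to six distinct columns, move $u$ and $u'$ to one row, and redivide their six cells. In general, add a $K_{3,3}$ with an edge $u^*w^*$ and perform three switches of this special kind: $uw$ with $u^*w^*$, then $u^*w$ with $u'w'$, and then $u^*w'$ with $uw^*$.

For each original edge $uw$, add two copies of $K_{3,3}$, with edges $u_1w_1$ and $u_2w_2$. By two switches, replace these three edges by $uw_1,u_1w_2,u_2w$. Call $u_1w_2$ a \emph{middle} edge. Deleting the middle edges leaves a piece of bounded size around each original vertex, containing three ends of middle edges.

Pair the original row vertices with the original column vertices. Permute the column ends of the middle edges so that every middle edge joins paired pieces. A permutation is a product of two involutions, so each end takes part in at most two switches. These switches are allowed because the middle edges form an induced matching.

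Every component now has bounded size. Any two simple bipartite graphs with the same vertex classes and degrees are related by switches \cite{Ryser}. So $O(1)$ switches turn a component into the graph with edges $u_iw_j$, where $i,j\in\Z_k$ and $i-j\in\{-1,0,1\}$. Its cells are covered by the band through the cells $u_iw_i$.

Each vertex took part in $O(1)$ switches, so the union of all intermediate graphs has bounded degree. Thus each vertex was moved, or was adjacent to a moved vertex, $O(1)$ times, as the general approach requires. We now have a sparse family of bands of bounded length, covering all cells outside the unused boxes.

\medskip\noindent\emph{Step 3: Closing up the bands.}
Borrow one more box. Cover it either by four $3\times3$ bands, or by two such bands and one band $(i\bmod3,i)_{i\in\Z_6}$ on a $3\times6$ subboard. We make this choice below.

Regard directed walks as integer chains, in which opposite arcs cancel. Since $\alpha\equiv c\pmod2$ and a box accounts for $12$ squares, the row walks have even total length. Pair the odd ones, and connect each pair by an arc and its reverse. A closed walk $v_0v_1\cdots v_{2k}$ is the sum of the closed walks $(o,v_{2i},v_{2i+1},v_{2i+2})$, where $o$ is an auxiliary row. Each of these is zero or a $4$-cycle. So the sum of the row walks is the sum of a sparse family of directed $4$-cycles.

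We show how to add any directed $4$-cycle. Given six rows $a,b,p,q,r,s$, borrow $X\times Y$ for them, and divide $Y$ into triples $Y_1,Y_2$. Cover the rectangle by $3\times3$ bands. Over $Y_1$, use the row walks $(a,p,q)$ and $(b,s,r)$. Over $Y_2$, use $(b,q,p)$ and $(a,r,s)$. Divide the other rows into the same triples over $Y_1$ and $Y_2$, with opposite directions. As $|X|/3$ is even, we can make the column walks cancel. The row walks sum to
\[
(a,p,b,q)+(a,r,b,s).
\]
A second application adds $(a,q,b,p)+(a,s',b,r)$, and the total is the $4$-cycle $(a,s',b,s)$.

Taking $p,q,r$ to be auxiliary rows, we use this to cancel all row walks. We cancel the column walks in the same way. Gluing opposite arcs gives an oriented tiling, with a sparse family of tiles, in which every line occurs and every vertex meets a seam.

The row vertices and row seams, together with one disk for each row walk, form a closed orientable surface. So the number of row vertices has the parity of the number of row seams plus the number of bands. Each box used in the cancellation contributes six row seams and four bands. Hence one of the two choices at the start of this step makes the number of spare row vertices even. We make that choice. By \eqref{eq-count}, the number of spare column vertices then has the parity of $m+n-c-t/2$, which is the parity of $\chi(\Sigma)$.

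\medskip\noindent\emph{Step 4: Matching the spare vertices.}
Call a seam \emph{short} if its labels are consecutive lines. To make a connector for $(x,y,z)$, borrow for these rows and an auxiliary row $z'$. Tile the rectangle with copies of $D_6$, keeping the columns in their natural order and making $x,y,z,z'$ consecutive on one row hexagon. The new column vertices are perfectly matched by short seams. Connectors for columns are symmetric.

Apply Lemma~\ref{lem-fold}(b) to the spare vertices of Step 3, on both sides. Use Lemma~\ref{lem-fold}(a) to join the hubs of every two consecutive lines. Together with the matchings on all new vertices, this gives a sparse set $M$ of seams on each side.

\medskip\noindent\emph{Step 5: Removing the spare vertices.}
Consider a row seam of $M$ that is not short, with labels $a,b$. Borrow for $\{a,b\}$. The rows of the rectangle fall into pairs of consecutive rows. Tile it with copies of $D_6$ whose columns are in natural order and whose row hexagons are each made of three such pairs, with $a$ adjacent to $b$ in one of them. All new vertices are matched by short seams. Fold these seams onto the hubs. The hubs of $a$ and $b$ are now joined, and there are no new spare vertices.

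Do this for all such seams on both sides, and apply Lemma~\ref{lem-fold}(c). We get a proper tiling of the cells outside the unused boxes. It is connected, it has $O(n)$ squares, and any two consecutive lines are joined by a seam. It is orientable if $\chi(\Sigma)$ is even.

\medskip\noindent\emph{Step 6: Filling the boxes.}
Add a block on each unused box by a slit sum along six short seams. If all blocks have $12$ crossings, the total is $c$. By Lemma~\ref{lem-block}, we can lower the total in steps of $4$ down to $O(n)$. If $\Sigma$ is nonorientable and our surface is not, we twist the last fold. This gives the required drawing unless $\delta=O(n)$. In that case Theorem~\ref{thm-explicit} applies, because $m$ is large.
\end{proof}

\section{Kainen drawings when one side is fixed}\label{sec-fixed}

\subsection{Stars and bricks}

Let $m\ge5$. A \emph{$k$-gap} is a sequence of $k$ distinct rows, where $k\in\{2,3,4\}$. A \emph{star} is a cyclic order of all rows, cut into gaps so that consecutive gaps share an end. It has \emph{type} $\ty ij$ if it has $i$ $3$-gaps and $j$ $2$-gaps. It is \emph{basic} if its type is $\ty00$, $\ty01$ or $\ty10$, for $m\equiv0,1,2\pmod3$ respectively.

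In the tiling of Lemma~\ref{lem-structure}, the rotation at a column, cut at its uncrossed edges, is a star. A $2$-gap $(a,b)$ corresponds to a row triangle with directed seam $(a,b)$. The other gaps come in pairs, at the two ends $w,w'$ of a column seam. The two tiles on this seam form a \emph{brick}. In an oriented tiling there are two kinds:
\begin{itemize}
\item a \emph{$4$-brick} has gaps $(a,p,q,b)$ at $w$ and $(q,b,a,p)$ at $w'$, and squares $wapw'$ and $w'qbw$;
\item a \emph{$3$-brick} has gaps $(a,p,b)$ at $w$ and $(b,a,p)$ at $w'$, a square $wapw'$, and a triangle $w'bw$.
\end{itemize}

Conversely, call a multiset of stars \emph{closed} if its $3$-gaps and $4$-gaps can be paired into bricks so that every directed row seam occurs as often as its reverse. The two gaps of a brick cannot lie in one star. So a closed multiset of $n$ stars gives an oriented tiling of $K_{m,n}$ with no spare column vertices.

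Let $\Gamma$ be the abelian group generated by all gaps, with relations
\begin{align}
(a,b)+(b,a)&=0,\tag{R1}\\
(a,p,b)+(b,a,p)&=(a,p),\tag{R2}\\
(a,p,q,b)+(q,b,a,p)&=(a,p)+(q,b).\tag{R3}
\end{align}
Identify a star with the sum of its gaps. If a multiset of stars sums to zero in $\Gamma$, then its sum in the free group is an integer combination of the relations. The coefficients of (R3) are multiplicities of $4$-gaps, so they are nonnegative. The multiset is therefore closed if the coefficients of (R2) are also nonnegative. These coefficients are determined by the multiplicities of the $3$-gaps, because the three instances of (R2) for the rotations of $(a,p,b)$ have linearly independent left sides.

\subsection{The cases $m=5$ and $m\ge7$}

Fix $m=5$ or $m\ge7$. Let $Q$ be the quotient of $\Gamma$ by all differences of basic stars.

\begin{lemma}\label{lem-algebra}
There are functions $h,f$ from the rows to $Q$ and elements $e,\gamma\in Q$, with $2e=2\gamma=0$ and $3f=0$, that have the following property. If $\phi(a,\dots,b)$ denotes the class of the gap $(a,\dots,b)$ minus $h(a)-h(b)$, then
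\[
\phi(a,b)=e,\qquad \phi(a,p,q,b)=\gamma+f(p)+f(q)-f(a)-f(b).
\]
If $3\nmid m$, then $f=0$. If $m\equiv2\pmod3$, then $\phi$ is constant on $3$-gaps.
\end{lemma}
\begin{proof}
For every $h$, the function $\phi$ satisfies (R1)--(R3), and its sum over a star is the class of that star. Let $\kappa$ be the class of the basic stars. Start with $h=0$, and put $\omega(a,b,d)=\phi(a,b)+\phi(b,d)+\phi(d,a)$.

We will show that $\omega$ does not depend on its last argument. By cyclic symmetry it is then a constant $e$, and $2e=0$ by (R1). Fixing a row $o$ and taking $h(o)=0$ and $h(a)=\phi(a,o)+e$ then makes $\phi$ equal to $e$ on $2$-gaps. We call this \emph{normalizing}.

We also use the following fact. On a set with at least five elements, any two triples that share two elements both meet some third triple in exactly one element.

\medskip\noindent\emph{The case $m=5$.}
Let the rows be $a,b,p,q,r$. Since $\phi(a,p,q,b)=\kappa-\phi(b,r,a)$, relation (R3) reads
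\begin{equation}\label{eq-five}
\phi(b,r,a)+\phi(p,r,q)=2\kappa-\phi(a,p)-\phi(q,b).
\end{equation}
Exchange $a$ and $b$ and subtract. With $\sigma(x)=\phi(x,p)+\phi(x,q)$, we get $\phi(a,r,b)-\phi(b,r,a)=\sigma(a)-\sigma(b)$. The difference of (R2) for $(a,r,b)$ and for $(r,a,b)$ now gives $\sigma(a)-\sigma(r)=2\phi(a,r)$. That is,
\[
\omega(a,r,p)+\omega(a,r,q)=0 .
\]
This holds for any two rows $p,q$ outside $\{a,r\}$, so $\omega(a,r,\cdot)$ is constant.

After normalizing, $\phi$ is invariant under reversing a $3$-gap, and by (R2) also under rotating it. By \eqref{eq-five} and the fact above, $\phi$ takes a constant value $\theta$ on $3$-gaps, and $2\theta=2\kappa$. Put $\gamma=\kappa-\theta$ and $f=0$.

\medskip\noindent\emph{The case $m\ge7$.}
Any seven distinct rows occur as consecutive gaps $(a,p,q,b)$, $(b,p',q',d)$ of a basic star. Exchanging $p$ and $q$ shows that $\phi(a,p,q,b)$ is symmetric in $p,q$. Exchanging $p$ and $p'$ shows that
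\[
\Delta(a,q,b):=\phi(a,p,q,b)-\phi(a,p',q,b)
\]
satisfies $\Delta(a,q,b)=\Delta(b,q',d)$. Hence $\Delta$ is symmetric in its three arguments and agrees on triples sharing exactly one row. So it depends only on $p$ and $p'$. These differences are additive in $p,p'$, and thus have the form $f(p)-f(p')$, where we may assume that $f$ vanishes somewhere. We can therefore write
\[
\phi(a,p,q,b)=G(a,b)+f(p)+f(q)-f(a)-f(b).
\]

Relation (R3) becomes $G(a,b)+G(q,p)=\phi(a,p)+\phi(q,b)$. It follows that $\phi(a,p)-\phi(a',p)=G(a,b)-G(a',b)$ does not depend on $p$, and neither does $\omega(a',a,p)$. After normalizing, $G(a,b)+G(q,p)=0$ for all disjoint pairs. Hence $G$ is a constant $\gamma$ with $2\gamma=0$. Exchanging $b$ and $p$ in the two gaps above gives $3f(b)=3f(p)$, so $3f=0$.

For any gap, let $\psi$ be the sum of $f$ over its interior minus the sum over its ends. Since $3f=0$, the sum of $\psi$ over any star is $\sum_a f(a)$. So $\phi-\psi$ has the same sum over all basic stars, and it equals $\gamma$ on $4$-gaps. If $m\equiv1$, it follows that $e+f(a)+f(b)$ is constant, so $f=0$. If $m\equiv2$, it follows that $\phi-\psi$ is a constant $\theta$ on $3$-gaps. Then (R2) gives $2\theta-2f(b)=e$, and again $f=0$.
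\end{proof}

Call $(n,c)$ \emph{admissible} if $c\equiv mn\pmod2$ and $0\le3c\le mn-\tau(m,n)$. Put $t=mn-3c$, which is even. Let $\lambda=0,1,\frac12$ for $m\equiv0,1,2\pmod3$, and call $t-\lambda n$ the \emph{excess}. Note that $\lambda n\le\tau(m,n)\le\lambda n+m$.

\begin{lemma}\label{lem-stars}
Let $(n,c)$ be admissible, with $n$ large in terms of the excess. There are $n$ stars with sum zero in $Q$, having $\alpha$ $2$-gaps and $2\beta$ $3$-gaps, where $\alpha+\beta=t$. At most one star has two $3$-gaps. If $m\not\equiv2\pmod3$, then the $3$-gaps, if any, are those of a single brick.
\end{lemma}
\begin{proof}
We list the nonbasic stars. In each case $\alpha+\beta=t$ and $\beta\equiv\pi\pmod2$.

If $m\equiv2$, put $j=(2t-n)/3\ge\pi$. Take $\pi$ stars of type $\ty21$ and $j-\pi$ of type $\ty02$.

If $m\equiv1$, put $j=(t-n)/3\ge\pi$. Take $j-\pi$ stars of type $\ty04$. If $\pi=1$, add two stars of type $\ty12$ whose $3$-gaps form a brick.

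If $m\equiv0$, then $m\ge9$ and $6\mid t$. Take $t/3$ \emph{units}. A unit is a star of type $\ty03$, except that, if $\pi=1$, one unit consists of two stars of type $\ty11$ whose $3$-gaps form a brick. A unit has three triangles. By choosing whether its $2$-gaps share ends, either kind of unit can put the weights $2,2,1,1$ or $2,1,1,1,1$ on any distinct rows. If $m\ge12$, a star of type $\ty03$ can also put weight $1$ on any six rows. Writing weights as strings, two units give
\[
\begin{array}{ll}
2211+1122=3333,&22110+21201=43311,\\
21012+01221=22233,&221100+220011=441111,\\
211110+011112=222222,\quad&211110000+200001111=411111111,
\end{array}
\]
or weight $1$ on twelve rows. So, modulo $3$, two units can add nothing, add $2$ to three or six rows, or add $1$ to three, six, nine or twelve rows.

We have $t/6\ge\lceil m/6\rceil$ if $n\equiv1$, and $t/6\ge\lceil m/12\rceil$ if $n\equiv2$. Thus we can give every row weight $2n$ modulo $3$. If $\pi=1$, then $t>0$ and $m$ is odd, so some pair of units is not of the twelve-row kind and can contain the exceptional unit.

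It remains to compute the sum. The number of $4$-gaps is $c-\beta$, which is even. If $f=0$, then Lemma~\ref{lem-algebra} and (R2) give the sum $(c-\beta)\gamma+te=0$. If $3\mid m$, use the function $\psi$ from that proof. The value of $\phi-\psi$ is $e+f(a)+f(b)$ on a $2$-gap $(a,b)$, and $e+2f(b)$ on a $3$-brick with apex $b$. The sum is therefore
\[
(c-\beta)\gamma+te+\sum_a\bigl(n+\text{weight of }a\bigr)f(a)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-fixed}
Let $m=5$ or $m\ge7$. For all sufficiently large $n$, we have $\CR_\Sigma(K_{m,n})=\delta$ whenever $0\le3\delta\le mn-\tau(m,n)$.
\end{proposition}
\begin{proof}
Let $U$ contain each basic star twice. By symmetry, $U$ is closed, with all bricks of a given kind used equally often.

A row vertex without a seam is surrounded by at least two column triangles, and each of its neighbors has two $3$-gaps. So if at most one star of a closed multiset has two $3$-gaps, every row vertex of its tiling meets a seam.

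\medskip\noindent\emph{Connectors.}
Cut the tiling of $U$ along all row seams, and glue it along the boundary to a mirror image on new columns. The row seams now form disjoint cycles. Take two copies of this tiling, and fold each cycle with its copy along one seam. Two cycles of length $k$ become a graph with a spanning cycle of length $2k-2$, so the row vertices can be perfectly matched.

Some end row of a basic star has no column triangle on either side of its uncrossed edge. It gives three consecutive vertices with distinct labels on one of the cycles. Fold that cycle along a seam other than the two between these vertices. After permuting the rows, we obtain a connector for any triple. It has $L=4|U|$ columns, all basic, and $c_L=(m-\lambda)L/3$ squares.

Likewise, fold two planar embeddings of $K_{m,2}$ along one row seam. This gives a \emph{padding}, which has four columns, no crossings, and perfectly matched row vertices.

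\medskip\noindent\emph{Drawings from one admissible pair.}
Take the stars of Lemma~\ref{lem-stars}. Their sum in $\Gamma$ is an integer combination of basic stars whose coefficients add to zero. Subtract this combination and add $4i$ copies of $U$. For large $i$, all multiplicities are nonnegative. So are the coefficients of (R2): if $m\equiv2$, then $U$ uses every $3$-brick, and otherwise there is at most one $3$-brick. We have obtained a closed multiset.

Apply Lemma~\ref{lem-fold}(b) to its tiling, and join every two row hubs by Lemma~\ref{lem-fold}(a). Add any number of further connectors and paddings, and apply Lemma~\ref{lem-fold}(c). For all large $i$ and all $j\ge0$, this gives a Kainen drawing of
\[
K_{m,\,n+iL+4j}\quad\text{with } c+ic_L\text{ crossings.}
\]
By \eqref{eq-count}, the number of spare vertices has the parity of the final Euler characteristic. So the drawing is orientable when that characteristic is even. A nonorientable drawing is then obtained by attaching one connector last and twisting its final fold. This fold takes place on a connected surface, since each component of a connector has at least $m$ row vertices.

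\medskip\noindent\emph{All admissible pairs.}
Let $(n,\delta)$ be admissible. Let $n'$ be the least integer congruent to $n$ modulo $4$ such that $(n',\delta)$ is admissible. By minimality, the excess of $(n',\delta)$ is less than $5m$. Also $n'\ge3\delta/m$.

There are finitely many possibilities for this excess and the residue of $n'$ modulo $L$. For each possibility that occurs infinitely often, fix one admissible pair to which Lemma~\ref{lem-stars} applies. Every pair with the same excess and residue differs from it by a multiple of $(L,c_L)$. So the drawings above cover all admissible $(n,\delta)$ with $\delta$ larger than a constant depending on $m$. Lemma~\ref{lem-few} covers the other values of $\delta$ when $n$ is large.
\end{proof}

\subsection{The exceptional graphs $K_{6,n}$}

\begin{proposition}\label{prop-six}
If $n\ge7$ and $n\equiv1,3\pmod6$, then $K_{6,n}$ has no Kainen drawing in $S_{(n-3)/2}$.
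\end{proposition}
\begin{proof}
Suppose there is one, and take the tiling of Lemma~\ref{lem-structure}. It has $t=6$. Let $C$ be a component of the graph of column seams, and let $X$ be a triple of rows. Let $N_C(X)$ count the tiles that meet $C$ and have a row seam inside $X$. Every seam has two sides, so $\sum_C N_C(X)$ is even. We will find $X$ with
\begin{equation}\label{eq-parity}
N_C(X)\equiv|C|\pmod2
\end{equation}
for every $C$. This contradicts the fact that $n$ is odd.

A \emph{run} is a path of $4$-bricks whose inner columns are basic. Let $P_i$ be the pair of ends of the relevant $4$-gaps at its $i$th column. The sequence $P_i$ extends with period $3$, and three consecutive terms partition the rows. The row seams of the brick between columns $i$ and $i+1$ match $P_i$ with $P_{i+1}$.

Suppose $C$ is a cycle of basic columns, so that $|C|=3k$. If $X$ contains some $P_i$, then $N_C(X)=k$. Otherwise $X$ has one row in each $P_i$. By orientability, the row seams along $C$ form two closed walks, which visit opposite rows of each $P_i$. A brick has one seam inside $X$ unless the first walk enters or leaves $X$ there, in which case it has none. This happens an even number of times. So \eqref{eq-parity} holds for $C$ and every $X$.

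A column of type $\ty ij$ contributes $i/2+j$ to $t$. The nonbasic types are $\ty11$, $\ty30$, $\ty03$, $\ty22$, $\ty14$ and $\ty06$. They are subject to three restrictions:
\begin{itemize}
\item The columns of types $\ty11$ and $\ty03$ are paired by runs.
\item The $3$-bricks form a loopless multigraph, in which a column of type $\ty ij$ has degree $i$.
\item Two columns of type $\ty30$ share at most one brick. Otherwise the row common to two shared bricks would be an end of all four gaps. It would be the apex of both triangles, which would surround it, giving it degree $2$.
\end{itemize}
Since $t=6$, these leave six possible multisets of nonbasic types:
\[
\ty06,\quad \ty22^2,\quad \ty30^4,\quad \ty03^2,\quad \ty22\ty11^2,\quad \ty11^4 .
\]

For a column of type $\ty11$, let $P$ be the ends of its $4$-gap, $I$ the interior of that gap, and $R$ the other two rows. Its $3$-gap consists of $R$ and one row of $P$, which is an end. Its $2$-gap joins a row of $R$ to the other row of $P$. For two such columns, the following hold.
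\begin{enumerate}
\item[(A)] If they are joined by a run with $k$ inner columns, then $(P',I',R')$ equals $(I,P,R)$, $(R,I,P)$ or $(P,R,I)$, for $k\equiv0,1,2\pmod3$ respectively.
\item[(B)] If they share a $3$-brick, then $R\cup R'$ lies in one triple and $I\cup I'$ in its complement. So $R\cap R'$ and $I\cap I'$ are nonempty, while $R\cap I'$ and $I\cap R'$ are empty.
\end{enumerate}
The conclusions of (A) and (B) are incompatible. It follows that in all six cases the nonbasic columns lie in one component $C$. Then $|C|\equiv n\not\equiv2\pmod3$, and it suffices to satisfy \eqref{eq-parity} for this $C$. If $|C|\equiv1\pmod 3$, then every row has weight exactly $2$, by \eqref{eq-weight} and $t=6$.

\medskip\noindent\emph{Case $\ty06$.}
Here $|C|=1$ and the row seams form a hexagon. Choose $X$ to contain exactly one of them.

\medskip\noindent\emph{Case $\ty22^2$.}
Here $|C|=2$, which is excluded.

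\medskip\noindent\emph{Case $\ty30^4$.}
Here $|C|=4$, and each row is the apex of one triangle. Its four cells in $C$ lie in two squares, which use complementary pairs of columns. So the row seams form disjoint even cycles, and some triple $X$ contains none of them.

\medskip\noindent\emph{Case $\ty03^2$.}
Here $C$ is a run with columns $1,\dots,k$. Including the $2$-gaps, its row seams are the pairs $P_0$ and $P_{k+1}$ themselves, and a matching of $P_i$ with $P_{i+1}$ for each $0\le i\le k$. As $k\not\equiv2$, this range has one more index $i\equiv0$ than indices $i\equiv2\pmod3$. So the values of $N_C(P_0\cup\{x\})$ for $x\in P_1$ and for $x\in P_2$ differ by one. One of these choices satisfies \eqref{eq-parity}.

\medskip\noindent\emph{Case $\ty22\ty11^2$.}
Here $|C|=k+3$, where $k\not\equiv2$ counts the inner columns of the run. By (A), the $3$-gaps of the two columns of type $\ty11$ share two rows. Then so do the two $3$-gaps of the column of type $\ty22$, which is impossible.

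\medskip\noindent\emph{Case $\ty11^4$.}
Let the columns have data $(P^i,I^i,R^i)$, $1\le i\le4$. Suppose that $3$-bricks join $1$ to $2$ and $3$ to $4$, and that runs with $k$ and $l$ inner columns join $2$ to $3$ and $4$ to $1$. Since $|C|=k+l+4$, we have $k+l\not\equiv1\pmod3$.

Suppose that $l\equiv2$. If $k\equiv0$, then $R^3\cap R^4=R^2\cap I^1$. If $k\equiv1$, then $I^3\cap I^4=I^2\cap R^1$. Both contradict (B). By symmetry, only two possibilities remain. If $k\equiv l\equiv1$, then $I^1=I^4$ misses $R^2$ and $R^3=P^2$, so all $I^i$ equal one pair $D$. If $k\equiv l\equiv0$, then similarly all $R^i$ equal one pair $D$.

Take $X=D\cup\{x\}$ for any row $x\notin D$. The contribution of the $4$-bricks to $N_C(X)$ is the number of basic columns with ends $D$. In the first possibility this is $|C|/3$, and the other tiles avoid $D$.

In the second possibility it is $(|C|-4)/3$. Each of the two $3$-bricks has row seam $D$. Each row triangle joins $D$ to another row, and the number of these triangles at $x$ is even, since $x$ has weight $2$. So \eqref{eq-parity} holds in both possibilities.
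\end{proof}

\subsection{The constructions for $m=4$ and $m=6$}

\begin{proposition}\label{prop-foursix}
If $m\in\{4,6\}$, $n\ge m$ and $\delta\ge0$, then conditions (i) and (ii) imply $\CR_\Sigma(K_{m,n})=\delta$.
\end{proposition}
\begin{proof}
Let $m=4$ and $k=\eps+2$. Then $\delta=2(n-k)$, and (i) says that $n-k\le k$. Take Ringel's quadrangular embedding of $K_{4,k}$ in $\Sigma$. Double $n-k$ of its columns, at a cost of two crossings each, as in \cite{Sun}.

Let $m=6$. Then (i) says that $\delta\le2n$, with equality only if $3\mid n$.

Suppose $\Sigma$ is orientable, and write $\delta=12j+4i$ with $i\in\{0,1,2\}$. By (i) and (ii), the number $n-6j$ is $0$ or at least $2$ if $i=0$, and at least $i+3$ otherwise. We have drawings with four crossings and four or five columns, namely $D_4$ and its diamond sum with $D_3$. We have drawings with eight crossings and five or six columns, namely $D_5$ and a block. All have perfect matchings of row seams; in a diamond sum, these lie on the gluing circle. Take a slit sum of $j$ copies of $D_6$, one of these four drawings if $i>0$, and copies of $D_2$ and $D_3$.

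Suppose $\Sigma$ is nonorientable. In the band $(i,i\bmod3)_{i\in\Z_6}$, identify antipodal points of the column walk, and cone off the row walk with a fourth column. This is a Kainen drawing $F_4$ of $K_{6,4}$ in $N_1$, with six crossings and a slacker column. Deleting one of the other columns gives a Kainen drawing $F_3$ with two crossings.

Write $\delta=6j+2i$ with $i\in\{0,1,2\}$, and put $k=n-2j-i$. Then $k\ge2$ and $k\ge j$, and $k\ge j+1$ if $i>0$. Take a quadrangular embedding of $K_{6,k}$, nonorientable if $j=0$, in which case $k\ge4$. At distinct columns, form diamond sums with $j$ copies of $F_4$, and also with $F_3$ if $i=1$ or with $D_4$ if $i=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Necessity follows from Propositions~\ref{prop-necessary} and~\ref{prop-six}. For sufficiency, Proposition~\ref{prop-large} covers $m\ge m_0$ and Proposition~\ref{prop-foursix} covers $m=4,6$. Proposition~\ref{prop-fixed} covers each of the finitely many other values of $m$ once $n$ is large.
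\end{proof}

\section{Conclusion}

Apart from finitely many graphs, and for $m,n\ge4$, Kainen's bound for $K_{m,n}$ fails for only two reasons. One is the weight congruence \eqref{eq-weight}. The other is the parity obstruction for $K_{6,n}$, which extends Sun's exception $K_{6,3}$ in the sphere to an infinite family.

It remains to find all exceptions with $n<n_0$. Is $K_{5,5}$ in $S_2$ the only one? We have also not addressed Sun's conjecture on Kainen drawings of complete graphs \cite{Sun}. Our constructions depend on regluing seams between nonadjacent vertices, so they do not apply directly to $K_n$.

\end{document}
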